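\documentclass[12pt]{article}
\usepackage{amssymb, latexsym, amsfonts, amsmath}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{Qu}{Question}
\newcommand{\qed}{\hfill $\Box$}
\newcommand{\Z}{\mathbb Z}
\title{Computing the height of a ternary cyclotomic polynomial is NP-hard}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
{\def\thefootnote{}
\footnote{{\it Mathematics Subject Classification (2020)}. 11B83, 11C08, 11Y16, 68Q17}}
\begin{abstract}
\noindent Let $2<p<q<r$ be primes and let $A(pqr)$ be the largest absolute value of a coefficient of the
cyclotomic polynomial $\Phi_{pqr}$. We show that, given $p,q,r$ and $H$ in binary, deciding whether
$A(pqr)\ge H$ is NP-complete under randomized reductions. The same holds for deciding whether $H$ is a
coefficient of $\Phi_{pqr}$. Thus, unless ${\rm NP}={\rm ZPP}$, the formulas known for the height in special
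families cannot be extended to an efficiently computable formula for all triples. For every fixed
$\epsilon>0$ it is even NP-hard to find $A(pqr)$ with error at most $p\exp(-(\log p)^{\epsilon})$.
In contrast, an error of $p/(\log p)^C$ can be achieved in polynomial time for every fixed $C$, and one can
decide in polynomial time whether $\Phi_{pqr}$ is flat.
\end{abstract}

\section{Introduction}
Write the $n$-th cyclotomic polynomial as
$$\Phi_n(x)=\prod_{d|n}(x^d-1)^{\mu(n/d)}=\sum_{k\ge 0}a_n(k)x^k .$$
Let $A\{n\}=\{a_n(k):k\ge 0\}$ be its set of coefficients and $A(n)=\max_k|a_n(k)|$ its {\it height}.
It is called {\it flat} if $A(n)=1$. The first case in which the height can exceed one is the {\it ternary}
case $n=pqr$, with $2<p<q<r$ primes, and this is the case studied here.

The range of ternary heights is by now well understood. Gallot and Moree \cite{GM1} showed that Sister Beiter's
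conjectured bound $A(pqr)\le (p+1)/2$ fails. The corrected bound $A(pqr)\le 2p/3$ was proved by Juran et
al.~\cite{JMRSV}, following an approach of Zhao and Zhang. Bachman \cite{Bachman26} recently showed that
every integer in $[1,(p+1)/2]$ occurs as $A(pqr)$.

Much less is known about the basic problem of determining $A(pqr)$, or $A\{pqr\}$, for {\it given} $p$, $q$ and
$r$. It has been solved for a number of special families. Kaplan \cite{Kaplan} proved that $A(pqr)=1$ if
$r\equiv\pm1\pmod{pq}$. Bachman \cite{Bachman04} and Moree and Ro\c su \cite{MR} found families in which
$A\{pqr\}$ is an explicit interval of the largest possible length, and further families are treated in
\cite{Bachman26,Elder}. The general methods \cite{AM,Kaplan} need at least $p$ steps, which is exponential in the number
of digits of $p$. We show that, under a standard hypothesis of complexity theory, no efficient
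general solution exists.

All integers are given in binary. An instance of {\sc Subset Sum} is a list of positive integers
$y_0,y_1,\dots,y_\nu$. It is {\it solvable} if some of the $y_1,\dots,y_\nu$ add up to $y_0$. Deciding
solvability is NP-complete \cite{Karp}.
\begin{Thm}
\label{main}
Fix $0<\epsilon\le 1$ and put ${\cal E}(p)=p\exp(-(\log p)^{\epsilon})$. There is a probabilistic algorithm,
running in expected polynomial time, that turns an instance of {\sc Subset Sum} into primes $2<p<q<r$ and an
integer $H\ge1$. Its output always has the following properties.\\
{\rm 1)} If the instance is solvable, then $\Phi_{pqr}$ has a coefficient larger than $H+{\cal E}(p)$ and a
coefficient smaller than $-H-{\cal E}(p)$.\\
{\rm 2)} If the instance is not solvable, then $A(pqr)<H-{\cal E}(p)$.
\end{Thm}
Recall that ZPP is the class of problems that can be decided without error in expected polynomial time.
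\begin{cor}
Given primes $2<p<q<r$ and an integer $H$, the problems of deciding whether $A(pqr)\ge H$ and whether
$H\in A\{pqr\}$ are {\rm NP}-complete under randomized reductions. Unless ${\rm NP}={\rm ZPP}$, no polynomial
time algorithm finds the cardinality of $A\{pqr\}$, or finds $A(pqr)$ with error at most ${\cal E}(p)$.
\end{cor}
{\it Proof}. A single coefficient can be computed in polynomial time (see Section \ref{counting}), so both
problems are in NP. The set $A\{pqr\}$ consists of consecutive integers \cite{GM2}. Hence in case 1 it contains
$H$ and has more than $2H$ elements, while in case 2 it does not contain $H$ and has fewer than $2H$ elements.
An approximation of $A(pqr)$ within ${\cal E}(p)$ also separates the two cases. \qed\\

Randomness is used only to find the three primes. For the ternary inclusion-exclusion polynomials of Bachman
\cite{Bachman10}, where $p,q,r$ need only be pairwise coprime, the reduction is deterministic.

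Our second result shows that the error in Theorem \ref{main} cannot be made much larger. It also shows that the
smallest height can be recognized efficiently.
\begin{Thm}
\label{easy}
Let primes $2<p<q<r$ be given.\\
{\rm 1)} One can decide in time polynomial in $\log r$ whether $\Phi_{pqr}$ is flat.\\
{\rm 2)} Given an integer $D\ge1$, one can find $A(pqr)$ with error at most $p/D$ in time polynomial in $D$ and
$\log r$.
\end{Thm}
There is a conjectural description of the flat ternary cyclotomic polynomials, due to Broadhurst (see
\cite{Elder,Kaplan4}). Part 1 neither uses nor proves it.

The proof of Theorem \ref{main} is given in Section \ref{construction}. Its main step is Theorem \ref{Main}, which
realizes, up to scaling and a small error, a maximization problem for two rotations of the circle as the height of a ternary
polynomial. We then encode {\sc Subset Sum} in the two rotation numbers by means of a continued fraction. The idea
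of storing an NP-complete problem in a continued fraction is taken from Nguyen and Pak \cite{NP}, who used
a different encoding for short sentences of Presburger arithmetic. Another related result is that of
Eisenbrand and H\"ahnle \cite{EH}: minimizing the number of lattice points in a translate of a polygon is NP-hard.
Their polygon has an unbounded number of sides, whereas the coefficients of $\Phi_{pqr}$ provide only a triangle.
Theorem \ref{easy} is proved in Section \ref{algorithms}.

\section{The counting formula}
\label{counting}
By $\{x\}$ we denote the fractional part of $x$, by $\|x\|$ its distance to $\Z$, and by $|\cdot|_1$ the
$\ell^1$-norm. All implied constants are absolute.

Let $2<p<q<r$ be pairwise coprime integers and $n=pqr$. Put
$$g(x)=\sum_eg_ex^e=(1+x+\cdots+x^{p-1})(1-x^q)(1-x^r)$$
and
\begin{equation}
\label{Q}
\sum_k a(k)x^k={(1-x^n)\,g(x)\over(1-x^{qr})(1-x^{pr})(1-x^{pq})}.
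\end{equation}
This is a polynomial of degree $(p-1)(q-1)(r-1)$, the inclusion-exclusion polynomial of $p,q,r$. If these are
primes, it is $\Phi_{pqr}$. Define $\sigma$ and $\beta$ modulo $1$ by
$$\sigma={(qr)^{-1}\bmod p\over p},\qquad \beta={(pr)^{-1}\bmod q\over q}.$$
Since $n(\sigma+\beta)\equiv1\pmod{pq}$, we have
\begin{equation}
\label{third}
r\sigma+r\beta\equiv{1\over pq}\pmod 1.
\end{equation}
The following lemma is a restatement of formulas of Bachman, see \cite[Lemmas in Section 4]{Bachman26}.
\begin{Lem}
\label{chi}
For an integer $t<n$ put $\chi(t)=1$ if $\{t\sigma\}+\{t\beta\}\le t/n$, and $\chi(t)=0$ otherwise. Then, for $0\le k<n$,
$$a(k)=\sum_{e=0}^{p-1}\big(\chi(k-e)-\chi(k-q-e)-\chi(k-r-e)+\chi(k-q-r-e)\big).$$
\end{Lem}
{\it Proof}. By (\ref{Q}) it suffices to show that $\chi(t)$ is the number of ways to write $t=xqr+ypr+zpq$ with
integers $x,y,z\ge0$. As $t<n$, we must have $x=p\{t\sigma\}$ and $y=q\{t\beta\}$. The corresponding $z$ is an
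integer, and it is non-negative precisely when $\chi(t)=1$. \qed\\

We need two algorithmic results. The second rests on work of Barvinok and Woods \cite{BW}. It is stated
in this form in \cite[Section 1]{NP}.
\begin{Lem}$~$\\
\label{BarWoods}
{\rm 1) (Barvinok \cite{Barvinok})}. In fixed dimension, the integer points of a rational polytope can be counted in
polynomial time.\\
{\rm 2) (Woods \cite{Woods})}. Let $F({\bf x},{\bf y})$ be a Boolean combination of a fixed number of linear
inequalities with integer coefficients in a fixed number of integer variables. Then the truth of
$\forall{\bf y}\,\exists{\bf x}:F({\bf x},{\bf y})$ can be decided in polynomial time.
\end{Lem}
By the proof of Lemma \ref{chi}, the sum $\sum_{e=0}^{p-1}\chi(t-e)$ counts the integer points $x,y,z\ge0$ with
$t-p+1\le xqr+ypr+zpq\le t$. Hence each coefficient $a(k)$ can be computed in polynomial time.

\section{The main construction}
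\label{construction}
Let $\psi(x)=\{x\}-1/2$, and let $f(x)=1$ if $\{x\}<1/2$ and $f(x)=-1$ otherwise. Then
\begin{equation}
\label{wave}
f(x)=2\psi(x+\tfrac12)-2\psi(x),\qquad f(x+\tfrac12)=-f(x),\qquad \int_0^xf(t)\,dt=\|x\|.
\end{equation}
We put
$$W_\rho(x,j)=\sum_{i=0}^{j-1}f(x+i\rho).$$
Given integers $c,P,w$ with $(P,c)=1$ and $0<w<c$, we write $\rho=P/c$ and $\xi=w/c$, and define
\begin{equation}
\label{T}
T=T(c,P,w)=\max_{0\le j<c}\Big(\max_xW_\rho(x,j)+{\|j\xi\|\over\xi}\Big).
\end{equation}
The next three lemmas show that $T$ is hard to approximate. Theorem \ref{Main} then expresses $T$ as a height.

Fix an instance $y_0,\dots,y_\nu$ of {\sc Subset Sum} with $\nu\ge1$. Let $\ell$ be the maximum of its length in bits and a
sufficiently large absolute constant, and put
$$G=2^\ell,\qquad \Gamma=(\nu+1)G.$$
Note that $\nu$ and the $y_i$ are at most $G$. The first lemma is a gap reduction of the kind used for the closest
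vector problem, cf.~\cite{ABSS}.
\begin{Lem}
\label{knap}
One can compute in polynomial time an even integer $M>0$ and integers $0\le\kappa_i<M$, $1\le i\le3\nu$, such that
\begin{equation}
\label{cong}
\sum_{i=1}^{3\nu}\kappa_ix_i\equiv {M\over2}\pmod M
\end{equation}
has a solution with $|x|_1\le\nu G+\nu$ if the instance is solvable, and no solution with $|x|_1\le\Gamma$ otherwise.
\end{Lem}
{\it Proof}. Consider the $2\nu+1$ equations
$$x_{\nu+i}-Gx_i=0,\quad x_{\nu+i}+x_{2\nu+i}=G\quad(1\le i\le\nu),\qquad \sum_{i=1}^\nu y_ix_i=y_0 .$$
Write them as $Sx=v$, with rows numbered $0,\dots,2\nu$ and $v_{2\nu}=y_0$. Put $B=4G^2\Gamma$ and
$M=2\sum_lB^lv_l\ge 2B^{2\nu}$. Let $\kappa_i$ be the residue modulo $M$ of $\sum_lB^lS_{li}$. The latter sum has
absolute value at most $2GB^{2\nu}\le GM$.

If the instance is solvable, then $Sx=v$ has a solution with $x_1,\dots,x_\nu\in\{0,1\}$. It satisfies (\ref{cong}) and
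$|x|_1\le \nu G+\nu$.

Conversely, let $x$ satisfy (\ref{cong}) and $|x|_1\le\Gamma$. Then $\sum_lB^l(Sx)_l=sM/2$ with $s$ odd and
$|s|\le2G\Gamma$. Thus $\sum_lB^l(Sx-sv)_l=0$. The entries of $Sx-sv$ have absolute value at most
$G\Gamma+2G^2\Gamma<B$, so $Sx=sv$. It follows that
$$|x_{\nu+i}|+|x_{2\nu+i}|=G(|x_i|+|s-x_i|)\qquad(1\le i\le\nu).$$
These $\nu$ numbers are odd multiples of $G$ with sum at most $(\nu+1)G$, so they all equal $G$. Therefore
$s=\pm1$ and $sx_1,\dots,sx_\nu\in\{0,1\}$, and $\sum_{i\le\nu} y_i(sx_i)=y_0$. \qed\\

Let $R\ge 2$ be even and $N\ge 1$. Put $R_0=R+1$ and $R_1=\dots=R_{N-1}=R$. Define, with $0\le i<N$,
$$d_N=0,\quad d_{N-1}=1,\quad d_{i-1}=R_id_i+d_{i+1},$$
$$Q_{-1}=0,\quad Q_0=1,\quad Q_{i+1}=R_iQ_i+Q_{i-1}.$$
We take $c=d_{-1}$ and $P=d_0$. Then $\rho=P/c=[0;R_0,\dots,R_{N-1}]$ is in lowest terms and $c=Q_N$. Note that
$Q_i\equiv1\pmod R$ for $i\ge0$. The proof of the next lemma is the classical reciprocity argument for sums of
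fractional parts, cf.~Ostrowski \cite{Ostrowski}.
\begin{Lem}
\label{walk}
For this $\rho$ and $0\le j<c$ we have
$$\max_xW_\rho(x,j)=R\sum_{i=0}^{N-1}\Big\|{jd_i\over c}\Big\|+O(N).$$
\end{Lem}
{\it Proof}. As $f$ is a right continuous step function, we may take $x$ irrational. Put $\delta_i=(-1)^id_i/c$ and
$\lambda_i(t)=Q_ix+t\delta_i$. Then
$$\lambda_{-1}(t)=-t,\qquad\lambda_0(t)=x+t\rho,\qquad\lambda_{i+1}=R_i\lambda_i+\lambda_{i-1}.$$
Two consecutive $\lambda_i(t)$ are never both integers, since otherwise $\lambda_{-1}(t)$ and $\lambda_0(t)$ would be
integers and $x$ would be rational. For $0\le i\le N$ let
$$J_i={\rm sgn}(\delta_{i-1})\sum_{0<t<j,\ \lambda_{i-1}(t)\in\Z}\psi(\lambda_i(t)),$$
the sum being over real $t$. We have $J_N=O(1)$, because $|j\delta_{N-1}|<1$.

Let $0\le i<N$. The bounded function $\psi(\lambda_i)\psi(\lambda_{i-1})$ has derivative
$\delta_{i-1}\psi(\lambda_i)+\delta_i\psi(\lambda_{i-1})$ away from its jumps. When $\lambda_i$ is an integer we have
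$\psi(\lambda_{i-1})=\psi(\lambda_{i+1})$, so the jumps in $(0,j)$ add up to $-J_i-J_{i+1}$. The integral of
$\delta_i\psi(\lambda_{i-1})$ is $O(|\delta_i/\delta_{i-1}|)=O(1)$. Hence
$$J_i+J_{i+1}=\delta_{i-1}\int_0^j\psi(\lambda_i(t))\,dt+O(1).$$
Taking the alternating sum, we obtain
$$\sum_{t=0}^{j-1}\psi(x+t\rho)=-J_0+O(1)=\sum_{i=0}^{N-1}{d_{i-1}\over c}\int_0^j\psi(\lambda_i(t))\,dt+O(N).$$
We apply this to $x+1/2$ and to $x$, and subtract. As the $Q_i$ are odd and $d_{i-1}/d_i=R+O(1)$, we find from
(\ref{wave}) that
$$W_\rho(x,j)=R\sum_{i=0}^{N-1}(-1)^i\big(\|Q_ix+j\delta_i\|-\|Q_ix\|\big)+O(N).$$
The $i$th summand is at most $\|j\delta_i\|$. It equals $\|j\delta_i\|+O(1/R)$ if $\|Q_ix-i/2\|=O(1/R)$. These $N$
conditions can be met simultaneously. Indeed, for $i=0,1,\dots,N-1$ in turn, move $x$ by at most $1/Q_i$ so that
$Q_ix\equiv i/2\pmod1$, and finally pass to a nearby irrational number. Since $Q_{i+1}\ge RQ_i$, the later moves change
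$Q_ix$ by $O(1/R)$. \qed

\begin{Lem}
\label{encode}
Given the instance and an integer $E\ge1$, one can compute in polynomial time integers $c,P,w$, with $(c,2PE)=1$ and
$0<w<c$, and a rational number $T_0\ge\Gamma$ such that
$$\begin{array}{ll}
T\ge T_0-\nu G-O(\nu)&\mbox{if the instance is solvable;}\\
T\le T_0-(\nu+1)G+O(\nu)&\mbox{otherwise.}\end{array}$$
\end{Lem}
{\it Proof}. With $M$ and $\kappa_i$ as in Lemma \ref{knap} put
$$V=6\Gamma M,\qquad R=12\Gamma VE,\qquad N=3\nu+2,$$
and let $c$ and $P$ be as above. Since $c\equiv 1\pmod R$, we have $(c,2PE)=1$. Put
$$w=\sum_{i=0}^{3\nu}\gamma_id_i,\qquad\mbox{with }\gamma_0={R\over V}\mbox{ and }\gamma_i={R\kappa_i\over M}\mbox{ for }i\ge 1.$$
The $\gamma_i$ are even integers. The terms with $i\ge1$ contribute at most $R\sum_{i\ge1}d_i\le2d_0$, so
$\gamma_0d_0\le w\le2\gamma_0d_0$. As $Rd_0\le c\le2Rd_0$, it follows that
\begin{equation}
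\label{xi}
{1\over2V}\le\xi\le{2\over V}.
\end{equation}
Given $j$, write $jd_i/c\equiv1/2+\eta_i\pmod1$ with $|\eta_i|\le1/2$, for $0\le i<N$. Since
$\|y\|=1/2-\|y-1/2\|$, Lemma \ref{walk} gives
$$T=T_0-\min_{0\le j<c}\Lambda(j)+O(\nu),$$
where
$$T_0={RN\over2}+{1\over2\xi},\qquad\Lambda(j)=R|\eta|_1+{\|j\xi-1/2\|\over\xi}.$$
By the recursion for the $d_i$, and because $R$ is even, the numbers
\begin{equation}
\label{digits}
x_i=R_i\eta_i+\eta_{i+1}-\eta_{i-1}
\end{equation}
are integers for $1\le i\le3\nu$. Modulo $1$ we have
$$j\xi\equiv\sum_{i=0}^{3\nu}\gamma_i\eta_i=\gamma_0\eta_0+\sum_{i=1}^{3\nu}{\kappa_i\over M}(x_i-\eta_{i+1}+\eta_{i-1}),$$
and hence
\begin{equation}
\label{phase}
\Big\|j\xi-{1\over M}\sum_{i=1}^{3\nu}\kappa_ix_i\Big\|\le\gamma_0|\eta_0|+2|\eta|_1 .
\end{equation}

Suppose that $\Lambda(j)\le\Gamma$ for some $j$. Then $|\eta|_1\le\Gamma/R$, so the integer $|x|_1$ is at most
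$(R+2)\Gamma/R<\Gamma+1$. By (\ref{xi}) and (\ref{phase}),
$$\Big\|{1\over M}\sum_{i=1}^{3\nu}\kappa_ix_i-{1\over2}\Big\|\le{2\Gamma\over V}+{\Gamma\over V}+{2\Gamma\over R}<{1\over M}.$$
As $M$ is even, $x$ satisfies (\ref{cong}), and the instance is solvable. This proves the second inequality of the lemma.

Now suppose that the instance is solvable, and let $x_1,\dots,x_{3\nu}$ be a solution of (\ref{cong}) of norm at most
$\nu G+\nu$. Put $x_0=0$ and $x_{N-1}=1/2$. We regard (\ref{digits}), for $0\le i<N$, as a linear system for real numbers
$\eta_0,\dots,\eta_{N-1}$, with $\eta_{-1}=\eta_N=0$. It is diagonally dominant, and its solution satisfies
$(R-2)|\eta|_1\le\nu G+\nu+1/2$. Thus
$$R|\eta|_1\le\nu G+\nu+1\le \Gamma+1.$$
Put $\theta_i=1/2+\eta_i$ for $0\le i<N$, and $\theta_{-1}=\theta_N=0$. The number
$R_i\theta_i+\theta_{i+1}-\theta_{i-1}$ equals $R/2+1$ for $i=0$, $R/2+x_i$ for $1\le i\le N-2$, and $R/2$ for $i=N-1$.
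So it is always an integer, and descending induction gives $\theta_i\equiv d_i\theta_{N-1}\pmod1$ for $i\ge-1$. The
case $i=-1$ shows that $\theta_{N-1}=j/c$ for an integer $0<j<c$. The $\eta_i$ are therefore the numbers attached to
this $j$. Since $|\eta_0|=|\eta_1|/R_0$, the right hand side of (\ref{phase}) is at most $3|\eta|_1$, and so
$${\|j\xi-1/2\|\over\xi}\le 2V\cdot{3(\Gamma+1)\over R}\le1 .$$
Hence $\Lambda(j)\le\nu G+\nu+2$, which proves the first inequality. \qed\\

We come to the link with cyclotomic polynomials. Here $c$, $P$ and $w$ are arbitrary.
\begin{Thm}
\label{Main}
Let $(P,c)=1$ and $0<w<c$. Let $h\ge c$ be an odd integer with $h\equiv w-P\pmod c$. Put $m=ch$ and
$L=\lfloor c/(2w)\rfloor$. Let $z_0$ be the integer with
$$Lh\le z_0<Lh+c,\qquad z_0\equiv\lfloor c/2\rfloor-LP\pmod c .$$
Let $z$ be the least integer $\ge z_0/2$ that is coprime to $m$, and define $0<b<c$ by $bP\equiv z\pmod c$.
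Suppose that $p<q<r$ are pairwise coprime, that $p\ge m^2$ is odd, and that
\begin{equation}
\label{conditions}
pz\equiv-1\ ({\rm mod~}m),\quad 2q\equiv m\ ({\rm mod~}p),\quad r\equiv2\ ({\rm mod~}p),\quad
\Big\|\beta-{b\over c}\Big\|\le{1\over p^2}.
\end{equation}
Then both $\max_ka(k)$ and $-\min_ka(k)$ are equal to
$${p\over m}\Big(T(c,P,w)+O(\log^2m)\Big).$$
\end{Thm}
The proof has three steps.
\begin{itemize}
\item The $p$ points $(e\sigma,e\beta)$ in Lemma \ref{chi} form about $p/m$ slightly shifted copies of one subgroup of order $m$ of
the torus (Claim A).
\item This subgroup lies on $c$ lines parallel to one side of the triangle in Lemma \ref{chi}. Counting line by line, the
other two sides give sums along the rotations $\rho$ and $\xi$, of the same length (Claim B).
\item The shift by $r$ doubles the first sum and makes the second one telescope (Claim C).
\end{itemize}
{\it Proof of Theorem} \ref{Main}. Put $K=\log^2m$. By a theorem of Iwaniec \cite{Iwaniec}, consecutive integers coprime
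to $m$ differ by $O(K)$. Thus $2z=z_0+O(K)$. We have $qr\equiv m\pmod p$, and $(1+pz)/m$ is an inverse of $m$ modulo
$p$. So we may take
\begin{equation}
\label{sigma}
\sigma={z\over m}+{1\over mp},\qquad\beta={b\over c}+\vartheta\quad\mbox{with }|\vartheta|\le p^{-2}.
\end{equation}
Modulo $1$ we have $q\sigma\equiv(p+1)/(2p)$, $q\beta\equiv0$ and $r\sigma\equiv\alpha$, where $\alpha=2\sigma$. As
$c\le h$ and $K=O(h)$, the choice of $z$ gives
\begin{equation}
\label{alpha}
c\alpha=L+O(1),\qquad\|h\alpha+L\rho-1/2\|=O(K/c).
\end{equation}
For real $X$, $Y$ and $\tau\le1$ we define
$${\cal N}(X,Y,\tau)=\#\Big\{e\bmod m:\Big\{X-{ez\over m}\Big\}+\Big\{Y-{eb\over c}\Big\}<\tau\Big\},$$
$$U(X,Y,\tau)={\cal N}(X,Y,\tau)-{\cal N}(X-1/2,Y,\tau).$$

\noindent {\tt Claim A}: Let $t<n$ be an integer and put $t_u=t-um$. Then
$$\sum_{e=0}^{p-1}\big(\chi(t-e)-\chi(t-q-e)\big)=\sum_{0\le u<\lfloor p/m\rfloor}U(t_u\sigma,t_u\beta,t_u/n)+O(m).$$
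{\it Proof of Claim} A. We discard the fewer than $m$ values $e\ge m\lfloor p/m\rfloor$ and write the others as $e=um+e'$ with
$0\le e'<m$. Fix $s\in\{0,1\}$. The value $\chi(t-sq-e)$ records whether $\{x\}+\{y\}\le\tau$ for
$$(x,y,\tau)=\Big((t-sq-e)\sigma,\ (t-e)\beta,\ {t-sq-e\over n}\Big).$$
The corresponding term on the right records whether $\{x'\}+\{y'\}<\tau'$ for
$$(x',y',\tau')=\Big(t_u\sigma-{s\over2}-{e'z\over m},\ t_u\beta-{e'b\over c},\ {t_u\over n}\Big).$$
By (\ref{sigma}), each of $\|x-x'\|$, $y-y'$ and $\tau-\tau'$ is $O(1/p)$. So the two terms can differ only in the
following three cases.
\begin{itemize}
\item $\|x\|=O(1/p)$. As $e$ varies, $x$ runs through multiples of $1/p$ that are distinct modulo $1$. So this happens
$O(1)$ times.
\item $\|x+y-\tau\|=O(1/p)$. For $e$ in a fixed class modulo $c$, the number $y-\tau$ is constant modulo $1$ up to $O(1/p)$.
So this happens $O(1)$ times in each class.
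\item $\lfloor y\rfloor\ne\lfloor y'\rfloor$. For $e$ in a fixed class modulo $c$ there is a constant $Y_0$ such that, after
subtracting the same integer from both, $y=Y_0-e\vartheta$ and $y'=Y_0-um\vartheta$. Since $p|\vartheta|<1$, the floors
can differ for at most one $u$. So this happens at most $h$ times in each class.
\end{itemize}
Altogether there are $O(m)$ exceptions. \qed\\

\noindent {\tt Claim B}: We have
$$U(X,Y,\tau)={1\over2}\sum_{-cY\le i<c(\tau-Y)}\Big(f(hX+i\rho)-f\big(h(X+Y-\tau)+i\xi\big)\Big).$$
{\it Proof of Claim} B. As $(b,c)=1$, the classes of $e$ modulo $c$ correspond bijectively to the integers $i$ with
$0\le Y+i/c<1$, through $i\equiv-eb\pmod c$. Put $\lambda=\tau-Y-i/c\le 1$. A class contributes only if $\lambda>0$, which
gives the stated range of $i$. As $e$ runs through the class, $x=X-ez/m$ runs through $h$ equally spaced points modulo
$1$. The number of these with $\{x\}<\lambda$ is
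$$\lceil h\lambda-\{hx\}\rceil=h\lambda-\psi(hx)+\psi(hx-h\lambda).$$
Since $-ez\equiv iP$ and $P+h\equiv w\pmod c$, we have, modulo $1$,
$$hx\equiv hX+i\rho,\qquad hx-h\lambda\equiv h(X+Y-\tau)+i\xi .$$
As $h$ is odd, replacing $X$ by $X-1/2$ shifts both numbers by $1/2$ modulo $1$. Now use (\ref{wave}). \qed\\

\noindent {\tt Claim C}: Let $0\le k<n$. Put $X=\{k\sigma\}$, $Y=\{k\beta\}$, $\tau=k/n$ and
$$i_0=\lceil-cY\rceil,\quad j=\lfloor c\tau\rfloor,\quad x=hX+i_0\rho,\quad\phi=h(X+Y-\tau)+i_0\xi .$$
Then
\begin{equation}
\label{formula}
a(k)={p\over m}\Big(W_\rho(x,j)+{\|\phi\|-\|\phi+j\xi\|\over\xi}+O(K)\Big).
\end{equation}
{\it Proof of Claim} C. We use Lemma \ref{chi}, and apply Claim A with $t=k$ and $t=k-r$. In view of (\ref{third}) this gives
$a(k)=\sum_u(U_u-U_u')+O(m)$, where
$$U_u=U(X_u,Y_u,\tau_u),\qquad U_u'=U\Big(X_u-\alpha,\ Y_u+\alpha-{1\over pq},\ \tau_u-{1\over pq}\Big),$$
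and
$$X_u=X-{u\over p},\qquad Y_u=Y-um\vartheta,\qquad\tau_u=\tau-{um\over n}.$$
These three numbers are within $1/m$ of $X$, $Y$ and $\tau$. We evaluate $U_u$ and $U_u'$ by Claim B. Up to $O(1)$ terms, the
range of summation is $i_0\le i<i_0+j$ for $U_u$. By (\ref{alpha}) it is $i_0-L\le i<i_0-L+j$ for $U_u'$.

The points $i\rho$ with $0\le i<j$ are distinct multiples of $1/c$ modulo $1$, and therefore
\begin{equation}
\label{stable}
W_\rho(x+\delta,j)=W_\rho(x,j)+O(1+c|\delta|).
\end{equation}
By (\ref{alpha}) and (\ref{stable}), the terms involving $\rho$ contribute to $U_u-U'_u$ the amount
$${1\over2}\big(W_\rho(x,j)-W_\rho(x-1/2,j)\big)+O(K)=W_\rho(x,j)+O(K).$$
The quantity $X+Y-\tau$ in Claim B has the same value for $U_u$ and for $U_u'$. Put
$\phi_u=h(X_u+Y_u-\tau_u)+i_0\xi=\phi+O(1/c)$. Up to $O(1)$, the terms involving $\xi$ contribute
$${W_\xi(\phi_u-L\xi,j)-W_\xi(\phi_u,j)\over 2}={W_\xi(\phi_u-L\xi,L)-W_\xi(\phi_u+j\xi-L\xi,L)\over 2}.$$
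Since $L\xi=1/2+O(\xi)$, we have for every real $y$
$$W_\xi(y-L\xi,L)={1\over\xi}\int_{y-1/2}^yf(t)\,dt+O(1)={2\|y\|-1/2\over\xi}+O(1).$$
So this contribution is $(\|\phi_u\|-\|\phi_u+j\xi\|)/\xi+O(1)$. Replacing $\phi_u$ by $\phi$ changes it by $O(1)$, as
$\xi\ge1/c$.

Finally we sum over the $p/m+O(1)$ values of $u$. Each main term is $O(c)$, and $c\le m\le p/m$. This gives (\ref{formula}). \qed\\

By (\ref{formula}) and (\ref{wave}) we have $|a(k)|\le(p/m)(T+O(K))$ for every $k$. For the opposite inequality, let $j$ and
$x^*$ attain the maximum in (\ref{T}). Take $k$ divisible by $q$, so that $Y=0$ and $i_0=0$. As $h/p\le1/c$, we can choose $k$
modulo $p$ so that $\|hX-x^*\|\le1/c$. Adding multiples of $pq$ to $k$ leaves $X$ and $Y$ unchanged and moves $\tau$ in
steps of $1/r$. While $\tau$ crosses $[j/c,(j+1)/c)$, the number $h\tau$ crosses an interval of length $h/c\ge1$ in steps of
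$h/r\le1/c$. So we can arrange that $\lfloor c\tau\rfloor=j$ and $\|\phi-1/2\|=O(1/c)$. Then (\ref{formula}) and
(\ref{stable}) give $a(k)=(p/m)(T+O(K))$. Aiming instead at $x^*+1/2$ and $\phi=0$, we get $a(k)=-(p/m)(T+O(K))$. \qed\\

It remains to find primes satisfying (\ref{conditions}) quickly. We use the following consequence of
\cite[Theorem 2.1]{AGP}. In that theorem at most one exceptional modulus lies below a small fixed power of $X$, and we
take for $p_0(X)$ one of its prime factors.
\begin{Lem} {\rm (Alford, Granville and Pomerance)}.
\label{primes}
There is an integer $C\ge2$ such that for every sufficiently large $X$ there is a prime $p_0(X)$ with the following
property. If $d\le X^{1/C}$, $p_0(X)\nmid d$ and $(a,d)=1$, then $(X,2X]$ contains at least $X/(3\varphi(d)\log X)$ primes
congruent to $a$ modulo $d$.
\end{Lem}
{\it Proof of Theorem} \ref{main}. Given $E$, let $c,P,w,T_0$ be as in Lemma \ref{encode}, and let $h$ be the least integer
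$\ge c$ with $h\equiv w-P\pmod c$ and $h\equiv1\pmod{2E}$. Then $m=ch$ is odd and coprime to $E$. The numbers $z$ and $b$ of
Theorem \ref{Main} can be computed in polynomial time, by Iwaniec's bound.

To avoid the exceptional modulus we carry this out twice. Taking $E=1$ gives $m=m_1$, say, and taking $E=m_1$ gives $m=m_2$. Then
$(m_1,m_2)=1$, and $s=\lceil\log_2(m_1m_2)\rceil$ is bounded by a fixed power of $\ell$. Put
$$X_1=2^{Cs^{\lceil1/\epsilon\rceil}},\qquad X_2=(2X_1)^C,\qquad X_3=(4X_1X_2)^C.$$
One trial consists of the following uniform random choices. It is abandoned as soon as one of $p,q,r$ is
composite, which can be tested in polynomial time \cite{AKS}.
\begin{itemize}
\item Choose $m\in\{m_1,m_2\}$, with its data $c,z,b,T_0$.
\item Choose $p\in(X_1,2X_1]$ with $pz\equiv-1\pmod m$.
\item Choose $q\in(X_2,2X_2]$ with $2q\equiv m\pmod p$. Let $b'$ be an integer nearest to $qb/c$. Note that $0<b'<q$.
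\item Choose $r\in(X_3,2X_3]$ with $r\equiv2\pmod p$ and $prb'\equiv1\pmod q$.
\end{itemize}
With probability at least $1/2$ we have $p_0(X_1)\nmid m$. Apply Lemma \ref{primes} to the moduli $m$, $p$ and $pq$ in turn,
excluding the values $p_0(X_2)$ and $p_0(X_3)$ for $p$ and $q$. This shows that a trial succeeds with probability
$\gg(\log X_3)^{-3}$. Repeating until success thus takes expected polynomial time.

After any successful trial we have $p\ge m^2$ and $\beta\equiv b'/q\pmod 1$ with $q\ge p^2$. So Theorem \ref{Main} applies. Put
$$H=\Big\lfloor{p\over m}\Big(T_0-\Big(\nu+{1\over2}\Big)G\Big)\Big\rfloor\ge1 .$$
The errors $O(\nu)$ in Lemma \ref{encode} and $O(\log^2m)$ in Theorem \ref{Main} are bounded by a fixed power of $\ell$, whereas
$G=2^\ell$. Hence, if the instance is solvable, both $\max_k a(k)$ and $-\min_k a(k)$ exceed $H+p/m$. Otherwise both are less
than $H-p/m$. Finally, $(\log p)^\epsilon\ge s\log2\ge\log m$, so that $p/m\ge{\cal E}(p)$. \qed\\

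\noindent {\tt Remark}. If $p,q,r$ need only be pairwise coprime, no random choices are needed. Take $m=m_1$ and the least odd
$p>X_1$ with $pz\equiv-1\pmod m$. Take the least $q\ge p^2$ with $2q\equiv m\pmod p$ and $qb\equiv-1\pmod c$. Then
$b'=(qb+1)/c$ is coprime to $q$, and we take the least $r>q$ with $r\equiv2\pmod p$ and $prb'\equiv1\pmod q$. So deciding
whether a ternary inclusion-exclusion polynomial has height at least $H$ is NP-complete in the usual sense.

\section{Algorithms for flatness and for approximating $A(pqr)$}
\label{algorithms}
In this section $p,q,r$ are primes, and we extend $a(0),\dots,a(n-1)$ to a function on $\Z$ of period $n$. Its generating
series over $k\ge0$ is the right hand side of (\ref{Q}) without the factor $1-x^n$. For $v\in\{p,q,r\}$ put
$$\Delta_v(k)=a(k)-a(k-n/v).$$
The exponents of $g$ form four intervals of $p$ integers, starting at $0$, $q$, $r$ and $q+r$. Each contains at most one
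integer congruent to $k$ modulo $v$. Let $\mu_v(k)$ be the number of the intervals that do contain one.

Call a function {\it short} if it can be evaluated by a bounded number of additions, subtractions, comparisons, multiplications by constants
and divisions with remainder by constants. The constants may depend on $p,q,r$, but must be computable in polynomial time.
A linear inequality between values of short functions is equivalent to a Boolean combination of boundedly many linear
inequalities, with the intermediate results as auxiliary variables. As these variables are uniquely determined, they may be
quantified either existentially or universally.
\begin{Lem}
\label{jumps}
The function $\Delta_v$ is short, and $|\Delta_v(k)|\le2\mu_v(k)$.
\end{Lem}
{\it Proof}. Let $v'$ and $v''$ be the other two primes. We may reduce $k$ so that $n\le k<2n$. Then $\Delta_v(k)$ is the
coefficient of $x^k$ in $g(x)/((1-x^{vv'})(1-x^{vv''}))$. Thus
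$$\Delta_v(k)=\sum_{e\equiv k\ ({\rm mod~}v)}g_e\,\omega\Big({k-e\over v}\Big),$$
where $\omega(t)$ counts the representations of $t$ as a non-negative combination of $v'$ and $v''$. Here $0\le t<2v'v''$. If
$0\le i<v''$ satisfies $iv'\equiv t\pmod{v''}$, then $\omega(t)$ is the number of elements of $\{iv',(i+v'')v'\}$ not
exceeding $t$. Both assertions follow. \qed\\

Let $p',q'$ be the positive integers with $pp'+qq'=pq+1$. For an exponent $e$ of $g$ we define a rectangle of integer points by
$${\cal R}_e=\begin{cases}[0,p')\times[0,q')&\mbox{ if }e<r;\\ [0,q-p')\times[0,p-q')&\mbox{ if }e\ge r.\end{cases}$$
The next lemma reduces flatness, which allows three values, to a condition that allows only two.
\begin{Lem}
\label{twovalues}
Suppose that $r\ge p+q$. Then $\Phi_{pqr}$ is flat if and only if
\begin{equation}
\label{zeroone}
g_e\,a(e+ipr+jqr)\in\{0,1\}\qquad\mbox{whenever }g_e\ne0\mbox{ and }(i,j)\in{\cal R}_e .
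\end{equation}
\end{Lem}
{\it Proof}. We have (see \cite{LL})
$$\Phi_{pq}(x)=\sum_{(i,j)\in{\cal R}_0}x^{ip+jq}-x\sum_{(i,j)\in{\cal R}_r}x^{ip+jq},$$
where all exponents are distinct and less than $pq$. By (\ref{Q}),
$$(1-x^{pq})\Phi_{pqr}(x)=(1+x+\cdots+x^{p-1})(1-x^q)\Phi_{pq}(x^r).$$
The exponents of $(1+x+\cdots+x^{p-1})(1-x^q)$ are less than $r$. Hence $\Delta_r(k)=g_e=\pm1$ for the numbers
$k=e+ipr+jqr$ in (\ref{zeroone}), and $\Delta_r(k)=0$ for all other $k$ modulo $n$.

If $\Phi_{pqr}$ is flat, then at these $k$ both $a(k)$ and $a(k)-g_e$ lie in $\{-1,0,1\}$, which gives (\ref{zeroone}).
Conversely, (\ref{zeroone}) implies that whenever $a$ changes along a class modulo $pq$, its new value is in $\{-1,0,1\}$. Every
class contains a zero of $a$, because $n-\varphi(n)>pq$. So $\Phi_{pqr}$ is flat. \qed\\

\noindent {\it Proof of Theorem} \ref{easy}. 1) If $r<p+q$, then $a(r)=g_r=-2$. So assume that $r\ge p+q$. The exponents $e$ of
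$g$ are less than $pr$, so (\ref{Q}) gives
$$a(e)=\sum_{e'\le e,\ e'\equiv e\ ({\rm mod~}pq)}g_{e'} .$$
Each of the four intervals contributes at most one term. Thus $a(e)$ is a short function of $e$ on these intervals.

Given $e$ and $(i,j)\in{\cal R}_e$, we walk inside ${\cal R}_e$ from $(0,0)$ to $(i,0)$ and then to $(i,j)$. That is, we put
$$k_t=e+\min(t,i)\,pr+\max(t-i,0)\,qr\qquad(0\le t\le i+j).$$
Define
$$I(t)=\begin{cases}-1&\mbox{ if }t=-1;\\ g_e\,a(e)&\mbox{ if }t=0;\\ g_e\Delta_q(k_t)&\mbox{ if }1\le t\le i;\\
g_e\Delta_p(k_t)&\mbox{ if }i<t\le i+j.\end{cases}$$
As $g_e=\pm1$, Lemma \ref{jumps} shows that $I$ is a short function of $(e,i,j,t)$. We have
$g_e\,a(k_t)=I(0)+\cdots+I(t)$. These sums all lie in $\{0,1\}$ precisely when the non-zero terms of
$I(-1),I(0),\dots,I(i+j)$ read $-1,1,-1,1,\dots$. By Lemma \ref{twovalues}, then, $\Phi_{pqr}$ is flat if and only if the
following holds:
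\begin{quote}
for all $e$ with $g_e\ne0$, all $(i,j)\in{\cal R}_e$ and all $-1\le t_1<t_2\le i+j$ such that $I(t_1)$, $I(t_2)$ and
$I(t_1)+I(t_2)$ are non-zero, there exists $t$ with $t_1<t<t_2$ and $I(t)\ne0$.
\end{quote}
Quantify the auxiliary variables of $I(t_1)$ and $I(t_2)$ universally and those of $I(t)$ existentially. We obtain a sentence
to which part 2 of Lemma \ref{BarWoods} applies.

2) Write $k\equiv x_pqr+x_qpr+x_rpq\pmod n$ with $0\le x_v<v$. By Lemma \ref{jumps}, raising $x_v$ from $x-1$ to $x$ changes
$a(k)$ by at most $2\mu_v(xn/v)$, whatever the other two coordinates are. The function
$$F_v(x)=\sum_{y=0}^x\mu_v(yn/v)\qquad(0\le x<v)$$
is non-decreasing and at most $4p$. It can be evaluated in polynomial time by part 1 of Lemma \ref{BarWoods}. By binary search we
split $[0,v)$ into at most $24D+1$ intervals on each of which $\lfloor6DF_v(x)/p\rfloor$ is constant. Moving $x_v$ to the left
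end of its interval changes $a(k)$ by less than $p/(3D)$. So it suffices to compute $a(k)$ at the at most $(24D+1)^3$ points
whose three coordinates are left ends, and to take the largest absolute value. \qed\\

The flatness test uses the fact that the partial sums of a sequence stay in $\{0,1\}$ exactly when its non-zero terms are
$1,-1,1,\dots$. There is no such local criterion for three or more values. The heights in Theorem \ref{main}, on the other hand, are very
large.
\begin{Qu}
Let $H\ge2$ be fixed. Can one decide in polynomial time whether $A(pqr)\le H$?
\end{Qu}
The two cases of Theorem \ref{main} are far apart in absolute terms, but the construction does not separate them by a constant factor.
\begin{Qu}
Can $A(pqr)$ be approximated within a constant factor in polynomial time?
\end{Qu}

{\small
\begin{thebibliography}{99}
\bibitem{AKS} M. Agrawal, N. Kayal and N. Saxena, PRIMES is in P, {\it Ann. of Math.} {\bf 160} (2004), 781--793.
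\bibitem{AGP} W.R. Alford, A. Granville and C. Pomerance, There are infinitely many Carmichael numbers,
{\it Ann. of Math.} {\bf 139} (1994), 703--722.
\bibitem{AM} A. Arnold and M. Monagan, Calculating cyclotomic polynomials, {\it Math. Comp.} {\bf 80} (2011), 2359--2379.
\bibitem{ABSS} S. Arora, L. Babai, J. Stern and Z. Sweedyk, The hardness of approximate optima in lattices, codes, and
systems of linear equations, {\it J. Comput. System Sci.} {\bf 54} (1997), 317--331.
\bibitem{Bachman04} G. Bachman, Ternary cyclotomic polynomials with an optimally large set of coefficients,
{\it Proc. Amer. Math. Soc.} {\bf 132} (2004), 1943--1950.
\bibitem{Bachman10} G. Bachman, On ternary inclusion-exclusion polynomials, {\it Integers} {\bf 10} (2010), A48, 623--638.
\bibitem{Bachman26} G. Bachman, On heights and diameters of ternary cyclotomic and inclusion-exclusion polynomials,
arXiv:2602.07727.
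\bibitem{Barvinok} A. Barvinok, A polynomial time algorithm for counting integral points in polyhedra when the dimension is
fixed, {\it Math. Oper. Res.} {\bf 19} (1994), 769--779.
\bibitem{BW} A. Barvinok and K. Woods, Short rational generating functions for lattice point problems,
{\it J. Amer. Math. Soc.} {\bf 16} (2003), 957--979.
\bibitem{EH} F. Eisenbrand and N. H\"ahnle, Minimizing the number of lattice points in a translated polygon, arXiv:1207.0979.
\bibitem{Elder} S. Elder, Flat cyclotomic polynomials: a new approach, arXiv:1207.5811.
\bibitem{GM1} Y. Gallot and P. Moree, Ternary cyclotomic polynomials having a large coefficient,
{\it J. Reine Angew. Math.} {\bf 632} (2009), 105--125.
\bibitem{GM2} Y. Gallot and P. Moree, Neighboring ternary cyclotomic coefficients differ by at most one,
{\it J. Ramanujan Math. Soc.} {\bf 24} (2009), 235--248.
\bibitem{Iwaniec} H. Iwaniec, On the problem of Jacobsthal, {\it Demonstratio Math.} {\bf 11} (1978), 225--231.
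\bibitem{JMRSV} B. Juran, P. Moree, A. Riekert, D. Schmitz and J. V\"ollmecke, A proof of the corrected Sister Beiter
cyclotomic coefficient conjecture inspired by Zhao and Zhang, arXiv:2304.09250.
\bibitem{Kaplan} N. Kaplan, Flat cyclotomic polynomials of order three, {\it J. Number Theory} {\bf 127} (2007), 118--126.
\bibitem{Kaplan4} N. Kaplan, Flat cyclotomic polynomials of order four and higher, {\it Integers} {\bf 10} (2010), 357--363.
\bibitem{Karp} R.M. Karp, Reducibility among combinatorial problems, in: {\it Complexity of Computer Computations},
Plenum Press, New York, 1972, 85--103.
\bibitem{LL} T.Y. Lam and K.H. Leung, On the cyclotomic polynomial $\Phi_{pq}(X)$, {\it Amer. Math. Monthly} {\bf 103} (1996),
562--564.
\bibitem{MR} P. Moree and E. Ro\c su, Non-Beiter ternary cyclotomic polynomials with an optimally large set of coefficients,
arXiv:1111.6800.
\bibitem{NP} D. Nguyen and I. Pak, Short Presburger arithmetic is hard, arXiv:1708.08179.
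\bibitem{Ostrowski} A. Ostrowski, Bemerkungen zur Theorie der Diophantischen Approximationen,
{\it Abh. Math. Sem. Univ. Hamburg} {\bf 1} (1922), 77--98.
\bibitem{Woods} K. Woods, {\it Rational generating functions and lattice point sets}, Ph.D. thesis, University of Michigan, 2004.
\end{thebibliography}}
\end{document}
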